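# The exact codegree threshold for Hamilton ℓ-cycles when k−ℓ ≥ 2 divides k

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rödl and Ruciński asked for the exact minimum codegree that forces a Hamilton $\ell$-cycle in a large $k$-uniform hypergraph. We answer this whenever $k-\ell\ge2$ divides $k$, a range in which only the case $\ell=k/2$ was known. Together with earlier work, this settles the problem for every $\ell\le k-2$. We deduce the result from a structure theorem for non-Hamiltonian hypergraphs of minimum codegree close to $n/2$.

## 1. Introduction

The *minimum codegree* $\delta(H)$ of a $k$-graph $H$ is the least number of edges containing a set of $k-1$ vertices. An *$\ell$-cycle* is a cyclically ordered $k$-graph whose edges are intervals of $k$ vertices, with consecutive edges sharing exactly $\ell$ vertices. A spanning $\ell$-cycle is a *Hamilton $\ell$-cycle*.

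For $n$ divisible by $k-\ell$, let $\tau(k,\ell,n)$ be the least integer such that every $n$-vertex $k$-graph with $\delta(H)\ge\tau(k,\ell,n)$ has a Hamilton $\ell$-cycle. Rödl and Ruciński [16, Problem 2.9] asked for its exact value for large $n$. The following was known.

* If $k-\ell$ does not divide $k$, then $\tau=\big\lceil n/\big((k-\ell)\lceil k/(k-\ell)\rceil\big)\big\rceil$. Kühn, Mycroft and Osthus [8] proved this asymptotically. The exact result is due to Czygrinow and Molla [1] for $k=3$, Han and Zhao [7] for $\ell<k/2$, Gan, Han and Xu [3] for $\ell<3k/4$, and Lu and Yuan [12] in the remaining cases.
* If $k-\ell$ divides $k$, then $\tau=(1/2+o(1))n$, by Rödl, Ruciński and Szemerédi [17]; see also [13]. The exact value was found for $(k,\ell)=(3,2)$ in [19], for $(4,2)$ by Garbe and Mycroft [5], and for $\ell=k/2\ge3$ by Hàn, Han and Zhao [6].
* Lang, Letzter, Ranganathan and Sanhueza-Matamala have announced a proof of the Katona–Kierstead conjecture, that $\tau(k,k-1,n)=\lfloor (n-k+3)/2\rfloor$ (see [9]).

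This leaves the pairs with $k-\ell\ge2$ and $k=t(k-\ell)$ for some $t\ge3$. For these, the published upper bound has an error term $o(n)$. The announced result would reduce the error to about $k/2$. We determine the exact value. Let $\nu$ denote the 2-adic valuation.

**Theorem 1.** *Let $k\ge6$ and $1\le \ell\le k-2$, where $k-\ell$ divides $k$. For all sufficiently large $n$ divisible by $k-\ell$,*
$$\tau(k,\ell,n)=\lfloor n/2\rfloor-k+2+\theta,$$
*where $\theta=1$ in the following three cases and $\theta=0$ otherwise:*

* *$k$ is odd and $n\equiv3\pmod 4$;*
* *$k\equiv2\pmod4$ and $n$ is odd;*
* *$k\equiv0\pmod 4$ and $\nu(n)\le\nu(k)$.*

For example, $\tau(6,4,n)=n/2-4$. The only pair excluded by the assumption $k\ge 6$ is $(4,2)$, which is covered by [5]. When $k\mid n$, the value equals the perfect matching threshold of [18]. We do not treat tight cycles, and we do not use the announced result.

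Given a partition $V=A\cup B$ and $\pi\in\{0,1\}$, the *parity graph* $P(A,B,\pi)$ consists of all $k$-sets $e$ with $|e\cap A|\equiv\pi\pmod2$. Theorem 1 follows from a structure theorem.

**Theorem 2.** *Let $k,\ell$ be as in Theorem 1 and let $\gamma>0$. There is $\varepsilon>0$ such that the following holds for all large $n$ divisible by $k-\ell$. Suppose that an $n$-vertex $k$-graph $H$ with $\delta(H)\ge(1/2-\varepsilon)n$ has no Hamilton $\ell$-cycle. Then there is a parity graph $P=P(A,B,\pi)$ on $V(H)$, with $\big||A|-n/2\big|\le\gamma n$, such that:*

1. *$P$ has no Hamilton $\ell$-cycle;*
2. *every vertex lies in at most $\gamma n^{k-1}$ edges of $P\setminus H$;*
3. *in total, at most $\gamma n^{k-1}$ edges of $H\setminus P$ meet both $A$ and $B$.*

**Method.** The guiding idea comes from the work of Gao, Han and Zhao [4] on tilings: an exact threshold depends on how much codegree a sparse hypergraph can add to an extremal construction without destroying the obstruction. One extra unit of codegree gives $\Omega(n^{k-1})$ extra edges. If these have small maximum degree, they contain many disjoint configurations that correct the discrepancy.

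In [4] the discrepancy is the size of a vertex class. Here it is a parity together with a length modulo $t$, and we correct it in Section 7. The other main ingredient, in Section 5, shows that poor connectivity forces a parity structure on the nearly balanced $k$-sets.

We also use the absorbing method of [17], with absorbers in the spirit of [10, 15], and the encoding of a cycle by block parities from [6]. As in [3, 4], we finish with the local lemma for random injections [11]. Lu and Yuan [12] also use the device of placing two special vertices at opposite ends of an edge.

## 2. Parity graphs and the deduction of Theorem 1

Throughout, put
$$s=k-\ell\ge2,\qquad t=k/s\ge2,\qquad N=n/s.$$
A *block* is a set of $s$ vertices; we order its vertices when counting. A *path* is a sequence of disjoint blocks in which any $t$ consecutive blocks form an edge. Its *ends* are its first $t-1$ and its last $t-1$ blocks. A Hamilton $\ell$-cycle is a cyclic sequence of this kind with $N$ blocks. We call a $k$-graph *Hamiltonian* if it has one.

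Given a partition $A\cup B$, the *weight* of a set $S$ is $|S\cap A|$. Congruences are modulo 2 unless stated otherwise. Put $g=\gcd(t,N)$, $k'=t/g$ and $n'=N/g$.

**Lemma 3.** *If $P(A,B,\pi)$ is Hamiltonian, then $(\pi,|A|)\equiv(0,0)$ or $(\pi,|A|)\equiv(k',n')$. The converse holds if $N\le|A|\le n-N$.*

*Proof.* The parities of the block weights along a Hamilton $\ell$-cycle have periods $t$ and $N$, hence period $g$. If $w$ is their sum over $g$ consecutive blocks, then $\pi\equiv k'w$ and $|A|\equiv n'w$.

Conversely, given such a $w$, prescribe parity $w$ for every $g$-th block and parity 0 for the others. The least possible total weight is at most $N$, and the greatest is at least $n-N$. Every intermediate total congruent to $n'w$ can be attained. ∎

Suppose that $|A|,|B|\ge n/3$, and let $\pi'\in\{0,1\}$ satisfy $\pi'\equiv k-\pi$. In $P=P(A,B,\pi)$, a $(k-1)$-set of weight $j$ has degree $|B|-(k-1-j)$ if $j\equiv\pi$, and degree $|A|-j$ otherwise. Hence
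$$\delta(P)=\min\{|A|+\pi',\,|B|+\pi\}-k+1.\tag{1}$$

**Lemma 4.** *For large $n$, the largest minimum codegree of a non-Hamiltonian parity graph with $|A|,|B|\ge n/3$ is $\lfloor n/2\rfloor-k+1+\theta$.*

*Proof.* Let $k$ be odd. Then $s\ge3$ and $k'$ is odd. Exchanging the classes if necessary, assume $\pi=0$. By Lemma 3, $P$ is non-Hamiltonian exactly when $|A|$ is odd. The maximum of $\min\{|A|+1,n-|A|\}$ over odd $|A|$ is $\lfloor n/2\rfloor+1$ if $n\equiv3\pmod4$, and $\lfloor n/2\rfloor$ otherwise.

Let $k$ be even. Then (1) is at most $\lfloor n/2\rfloor-k+2$, with equality exactly when $\pi=1$ and the partition is balanced. If $k'$ is even, this graph is non-Hamiltonian. If $k'$ is odd, then $n$ is even, and this graph is non-Hamiltonian exactly when $n/2\not\equiv n'$. When $k'$ is odd and $n/2\equiv n'$, taking $\pi=1$ and $|A|=n/2+1$ gives a non-Hamiltonian graph with minimum codegree $n/2-k+1$.

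Thus the larger value is attained exactly when $\nu(n)<\nu(k)$ or $\nu(n)=\nu(k)\ge2$. This is the condition $\theta=1$. ∎

*Proof of Theorem 1 from Theorem 2.* Lemma 4 gives the lower bound.

For the upper bound, let $H$ be non-Hamiltonian with $\delta(H)\ge n/2-k$. Take $P$ from Theorem 2, with $\gamma$ small in terms of $k$. There are at least $c_kn^{k-1}$ sets of size $k-1$ and weight $\pi$, where $c_k>0$ depends only on $k$. An edge of $H\setminus P$ containing such a set has weight $\pi+1\in\{1,2\}$, so it meets both classes. By item 3, one of these sets lies in no edge of $H\setminus P$. Thus $\delta(H)\le |B|+\pi-k+1$.

Symmetrically, $\delta(H)\le|A|+\pi'-k+1$. So $\delta(H)\le\delta(P)$, and Lemma 4 completes the proof. ∎

## 3. Conventions

To prove Theorem 2, it suffices to consider a sequence of $k$-graphs $H=H_n$, on vertex sets $V$, with
$$s\mid n,\qquad n\to\infty,\qquad \delta(H)\ge(1/2-o(1))n.$$
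We show that, along a subsequence, either $H$ is Hamiltonian or the conclusion of Theorem 2 holds with $\gamma=o(1)$. We pass to subsequences freely. Vertices and sets may depend on $n$.

"Almost all" means all but an $o(1)$ proportion. For $X,Y\subseteq V^r$, we write $X\approx Y$ if $|X\triangle Y|=o(n^r)$. By Markov's inequality, a statement holding for almost all pairs $(x,y)$ holds, for almost all $x$, for almost all $y$. Almost all tuples of a fixed length have distinct entries and avoid any given set of $o(n)$ vertices.

We repeatedly use the following standard fact. It follows by applying Jensen's inequality in one coordinate at a time.

**Cloning.** *Let $\mathcal F\subseteq U_1\times\dots\times U_q$ have density at least $\rho$. For each $i$, choose $r_i\ge1$ independent uniform elements of $U_i$, called clones. With probability at least $\rho^{r_1\cdots r_q}$, every choice of one clone from each $U_i$ belongs to $\mathcal F$.*

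Let $E\subseteq V^k$ be the set of ordered edges. Divide the $k$ positions into $t$ consecutive *slots* of size $s$. Two members of $E$ are *adjacent* if they agree outside one slot. For $R\subseteq E$, let $\partial R$ be the number of adjacent pairs in $R\times(E\setminus R)$. Call $R$ a *large cut* if $|R|,|E\setminus R|\ge4^{-t}n^k$. Along a subsequence, one of the following holds.

* **Expanding case.** There is a constant $\kappa>0$ such that $\partial R\ge\kappa n^{k+s}$ for every large cut $R$.
* **Sparse cut case.** Some large cut $R$ has $\partial R=o(n^{k+s})$.

## 4. The expanding case

**Proposition 5.** *In the expanding case, $H$ is Hamiltonian for large $n$.*

*Proof.* The implicit constants in Steps 1–3 depend only on $k$, $\kappa$ and the stated lengths.

**Step 1: walks.** Let $L_0=\lceil2t/\kappa\rceil$, and let $Q_0,Q_1\subseteq E$ each have size at least $3^{-t}n^k$. We claim that, for some $L\le L_0$ and some slots $i_1,\dots,i_L$, there are $\Omega(n^{k+Ls})$ sequences $e_0,\dots,e_L$ in $E$ such that $e_0\in Q_0$, $e_L\in Q_1$, and each $e_h$ agrees with $e_{h-1}$ outside slot $i_h$. Such a *walk* is specified by $t+L$ blocks, which we call its *parameters*.

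Put $R_0=Q_0$. Obtain $R_{h+1}$ from $R_h$ by adding all members of $E$ with at least $\kappa n^s/2$ neighbours in $R_h$. While $R_h$ is a large cut, this adds at least $\kappa n^k/(2t)$ members. Hence $|E\setminus R_{L_0}|<4^{-t}n^k$, and so $|Q_1\cap R_{L_0}|=\Omega(n^k)$.

Walk backwards from this intersection to $R_0$. At each step there are at least $\kappa n^s/2$ choices in an earlier set $R_h$. The pigeonhole principle gives the claim.

**Step 2: connections.** Put $m_0=(L_0+1)t$. We claim that, for each fixed $m\ge m_0$, any two disjoint ends $x,y$ can be joined into a path by $\Omega(n^{ms})$ sequences of $m$ blocks.

By first extending $x$ using the codegree condition, we may assume $m=m_0$. Let $Q_0$ consist of the $e\in E$ for which $xe$ is a path, and $Q_1$ of those for which $ey$ is a path. Each has density at least $(1/2-o(1))^t$ in $V^k$.

Take the walks from Step 1, and pad them by putting $e_h=e_L$ for $L<h\le L_0$. In the sequence $xe_0\cdots e_{L_0}y$, any $t$ consecutive blocks form an edge and involve each parameter at most once. Replacing the occurrences of each parameter by separate clones proves the claim.

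**Step 3: absorbers.** An *absorber* for a $k$-set $K$ is a path, disjoint from $K$, whose vertices together with $K$ span a path with the same ends. We claim that, for some constant $q$, every $K$ has $\Omega(n^{qs})$ absorbers with $q$ blocks.

Split $K$ into blocks $X_1,\dots,X_t$. By cloning, there are $\Omega(n^{3k})$ triples $e,e',e''\in E$ for which both $ee'e''$ and $ee''$ are paths. Write $e'=(Y_1,\dots,Y_t)$.

For a block $X$, let $Q(X)$ consist of the members of $E$ that remain edges when their first block is replaced by $X$. Its density in $V^k$ is at least $1/4-o(1)$. For each $i$, apply Step 1 to $Q(X_i)$ and $Q(Y_i)$. Let $Z_1,\dots,Z_r$ be the successive parameters in the first slot, and put $Z_0=X_i$ and $Z_{r+1}=Y_i$.

For $0\le h\le r$, some $t-1$ of the other parameters form an edge with both $Z_h$ and $Z_{h+1}$. Cloning these parameters gives disjoint sequences $C_h,C'_h$ of $t-1$ blocks such that both
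$$C_hZ_{h+1}C'_h\quad\text{and}\quad C_hZ_hC'_h$$
are paths. A positive proportion of all choices of the new blocks have this property.

Use Step 2 to join $ee''$ and all the paths $C_hZ_{h+1}C'_h$, for all $i$, into one path. Choose the connection lengths so that the total length is a constant $q$. To absorb $K$, replace each $C_hZ_{h+1}C'_h$ by $C_hZ_hC'_h$, and replace $ee''$ by $ee'e''$. This proves the claim.

**Step 4: assembly.** Let $\rho>0$ be a common lower bound for the densities in Step 3 and in Step 2 with $m_0\le m<m_0+t$. Choose constants $1/b\ll\mu\ll\eta\ll\rho,1/q,1/m_0,1/k$, with $b$ an integer.

Select each $qs$-tuple independently with probability $\eta n^{1-qs}$. By the Chernoff and Markov inequalities, there is an outcome with at most $2\eta n$ tuples, at most $2(qs)^2\eta^2n$ intersecting pairs, and at least $\rho\eta n/2$ absorbers for every $k$-set. Delete the tuples that are not paths, and one tuple from each intersecting pair. Join the rest greedily by Step 2. The resulting path $P_0$ has $O(\eta n)$ vertices and contains at least $\rho\eta n/4$ disjoint absorbers for every $k$-set. It can therefore absorb any set of at most $3\mu n$ other vertices whose size is divisible by $k$.

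Next select each vertex outside $P_0$ with probability $\mu$. By the bounded differences inequality, we obtain a reservoir of at most $2\mu n$ vertices that contains at least $\rho(\mu n)^{ms}/4$ connections of length $m$, for every pair of disjoint ends and every $m_0\le m<m_0+t$.

Let $F$ be the complete $k$-partite $k$-graph with class sizes $b,\dots,b,b+1$. Mycroft [14] proved that minimum codegree $(b/|V(F)|+o(1))n_1$ forces a perfect $F$-tiling on $n_1$ vertices, provided $|V(F)|$ divides $n_1$; see also [4]. The $k$-graph induced outside $P_0$ and the reservoir has minimum codegree at least $n/3$. So all but $O(1)$ of its vertices can be tiled by copies of $F$. Each copy contains a path on $bk$ vertices.

Join these at most $n/(bk)$ paths and $P_0$ greedily into a cycle through the reservoir. Choose the length of the last connection so that the number of uncovered vertices is divisible by $k$. At most $3\mu n$ vertices are uncovered, and $P_0$ absorbs them. ∎

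## 5. A sparse cut forces parity near the middle

Consider a partition $V=A\cup B$ with $|A|,|B|=n/2+o(n)$. Let $d_j$ be the limit, along a subsequence, of the proportion of $k$-sets of weight $j$ that are edges. Averaging the codegree condition over $(k-1)$-sets of weight $j$ gives
$$d_j+d_{j+1}\ge1\qquad(0\le j<k).\tag{2}$$

**Proposition 6.** *In the sparse cut case, there are such a partition and $\pi\in\{0,1\}$ for which*
$$d_j=1\ \text{ if }j\equiv\pi,\qquad d_j=0\ \text{ if }j\not\equiv\pi\tag{3}$$
*holds for all $t-1\le j\le k-t+1$.*

*Proof.* Colour $R$ red and $E\setminus R$ blue. For any $z\in V^k$, let $\chi_i(z)$ be the majority colour among the ordered edges that agree with $z$ outside slot $i$, with ties resolved as red. Thus $\chi_i$ does not depend on the entries in slot $i$. Put
$$M=\{z\in V^k:\ \chi_1(z),\dots,\chi_t(z)\text{ are not all equal}\}.$$

Every nonempty set of edges over which a majority is taken has at least $n^s/3$ members. Hence at most $6\,\partial R/n^s=o(n^k)$ ordered edges $e$ have a colour different from $\chi_i(e)$. Therefore
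$$|M\cap E|=o(n^k).\tag{4}$$

Also $|M|=\Omega(n^k)$. Indeed, independent uniform $z,w\in V^k$ satisfy $\chi_1(z)\ne\chi_1(w)$ with probability at least $16^{-t}-o(1)$. Change $z$ into $w$ one slot at a time. If none of the $t+1$ tuples encountered lies in $M$, then the common value of the $\chi_i$ never changes. Each of these tuples is uniformly distributed, which gives the bound.

Let $I$ be a nonempty set of positions within one slot. For $x\in V^I$, write $z[x]$ for $z$ with its entries in $I$ replaced by $x$. Put
$$\Gamma_I(z)=\{x\in V^I:z[x]\in E\},$$
and write $\Gamma_p$ when $I=\{p\}$. If $z$ has distinct entries, then $\Gamma_I(z)$ has density at least $1/2-o(1)$. We claim that almost all $z\in M$ have the following properties, for all such $I$ and all positions $p,q$.

* **(a)** $\Gamma_I(z)$ has density $1/2+o(1)$.
* **(b)** Almost all $x\notin\Gamma_I(z)$ satisfy $z[x]\in M$.
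* **(c)** $\Gamma_p(z)\approx\Gamma_q(z)$ or $\Gamma_p(z)\approx V\setminus\Gamma_q(z)$.
* **(d)** For almost all $x\notin\Gamma_p(z)$, putting $x$ in position $p$ gives $\Gamma_q(z[x])\approx\Gamma_q(z)$.

Suppose that $I$ lies in slot $i$. Take a slot $j$ with $\chi_j(z)\ne\chi_i(z)$ and a nonempty set $J$ of positions in it. Let $x\in\Gamma_I(z)$ and $y\in\Gamma_J(z)$. If $z[x],z[y]\notin M$, then
$$\chi_j(z[x,y])=\chi_j(z[x])=\chi_i(z[x])=\chi_i(z),$$
and similarly $\chi_i(z[x,y])=\chi_j(z)$. So $z[x,y]\in M$.

For uniform $(z,x,y)$, each of $z[x]$, $z[y]$ and $z[x,y]$ is uniform. By (4), for almost all $z\in M$, the bipartite graph $G=\{(x,y):z[x,y]\in E\}$ therefore has density $o(1)$ on $\Gamma_I(z)\times\Gamma_J(z)$. Almost all vertices of $G$ have relative degree at least $1/2-o(1)$. This proves (a), and also shows that
$$N_G(x)\approx V^J\setminus\Gamma_J(z),\qquad N_G(y)\approx V^I\setminus\Gamma_I(z)\tag{5}$$
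for almost all $x\in\Gamma_I(z)$ and almost all $y\in\Gamma_J(z)$.

By (4) and (5), for almost all $x\notin\Gamma_I(z)$ there is $y\in\Gamma_J(z)$ such that $z[x,y]$ and $z[y]$ are edges outside $M$. Then
$$\chi_j(z[x])=\chi_j(z[x,y])=\chi_i(z[x,y])=\chi_i(z[y])=\chi_j(z[y])=\chi_j(z).$$
Since $\chi_i(z[x])=\chi_i(z)$, this proves (b).

For (c), first suppose that the slots of $p$ and $q$ have different colours at $z$. Take $I=\{p\}$ and $J=\{q\}$. Now $G$ is a symmetric relation on $V$. If some vertex of $\Gamma_p(z)\cap\Gamma_q(z)$ satisfies both approximations in (5), then $\Gamma_p(z)\approx\Gamma_q(z)$. Otherwise the intersection has size $o(n)$, and the two sets are almost complementary. If the slots have the same colour, compare both positions with one in a slot of the other colour.

For (d), we may assume by (b) that $z'=z[x]$ lies in $M$ and satisfies (c). We have $\Gamma_p(z')=\Gamma_p(z)$. So, for $q\ne p$, the sets $\Gamma_q(z')$ and $\Gamma_q(z)$ are almost equal or almost complementary. Neither set depends on $z_q$. Neither contains $z_q$, as $z'\notin E$ and we may assume $z\notin E$. In the complementary case, $z_q$ thus lies in a set of $o(n)$ vertices determined by $x$ and the other coordinates. This has probability $o(1)$, proving (d).

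Now take independent uniform $z,w\in V^k$. We claim that, with probability $1-o(1)$,
$$z\in M\ \text{ and }\ w_p\notin\Gamma_p(z)\text{ for all }p\quad\Longrightarrow\quad w\in M.\tag{6}$$
Let $z^p=(w_1,\dots,w_p,z_{p+1},\dots,z_k)$. Under the hypothesis of (6), suppose inductively that $z^{p-1}\in M$ and $\Gamma_q(z^{p-1})\approx\Gamma_q(z)$ for all $q$. As $w_p$ is independent of $z$ and $z^{p-1}$, we have $w_p\notin\Gamma_p(z^{p-1})$ outside an event of probability $o(1)$. The pair $(z^{p-1},w_p)$ is uniform, so (b) and (d) give the inductive statement for $z^p$, again outside an event of probability $o(1)$. This proves the claim.

Fix $z\in M$ satisfying (a) and (c), and satisfying (6) for almost all $w$. Put $A=\Gamma_1(z)$ and $B=V\setminus A$. A *box* is a product $C_1\times\dots\times C_k$ with each $C_p\in\{A,B\}$. Its weight is the number of factors equal to $A$. Call it *mixed* if almost all its points lie in $M$. By (c) and (6), there is a mixed box.

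If a mixed box has weight $j$, then $d_j=0$ by (4). So $d_{j\pm1}=1$ by (2), whenever these are defined. Let $I=\{p,q\}$ consist of two positions in one slot, and let a bar denote the other class. For almost all $z$ in the box, $\Gamma_I(z)$ almost contains $\bar C_p\times C_q$ and $C_p\times\bar C_q$. By (a), it is then almost disjoint from $\bar C_p\times\bar C_q$. By (b), switching both factors gives another mixed box.

Each such switch changes the weight by $0$ or $\pm2$. Repeating switches, we can reach a box with at most one factor $A$ in each slot, and also a box with at most one factor $B$ in each slot. Thus $d_j=0$ for $j=j_0,j_0+2,\dots,j_1$, for some $j_0\le t$ and $j_1\ge k-t$. The proposition follows from (2), with $\pi\not\equiv j_0$. ∎

## 6. Completing a cycle

From now on, $A,B,\pi$ satisfy the conclusion of Proposition 6. Let $[\alpha,\beta]\subseteq[0,k]$ be the maximal interval containing $[t-1,k-t+1]$ on which (3) holds.

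Call an integer $j$ *right* if $j\equiv\pi$, and *wrong* otherwise. Call it *admissible* if it is right and lies in $[\alpha,\beta]$. We apply these terms to $k$-sets through their weights. By (2),
$$\text{if }\alpha>0,\text{ then }\alpha\text{ is right and }d_{\alpha-1}>0,\tag{7}$$
and symmetrically if $\beta<k$. Consequently, the largest right integer $j^-<k/2$ and the smallest right integer $j^+>k/2$ are both admissible.

A *missing set* is an admissible $k$-set that is not an edge. There are $o(n^k)$ missing sets. A set $T$ with $|T|<k$ is *$\eta$-good* if it lies in at most $\eta n^{k-|T|}$ missing sets. It is *good* if this holds with $\eta=o(1)$. The empty set is good. If $T$ is good, then so are almost all its supersets of any given size less than $k$.

These properties of vertex sets are unchanged if we exchange $A$ and $B$ and replace $\pi$ by $\pi'$.

**Lemma 7.** *Let $\eta=o(1)$. Let $C$ be an abstract $n$-vertex $\ell$-cycle with $|A|$ vertices labelled $A$ and the rest labelled $B$. Suppose that $o(n)$ of its vertices have been mapped injectively into $V$, respecting labels, so that:*

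* *every fully mapped edge is mapped to an edge of $H$;*
* *every other edge has an admissible number of labels $A$, and the image of its mapped part (possibly empty) is $\eta$-good;*
* *every unused vertex of $V$ is $\eta$-good.*

*Then $H$ is Hamiltonian for large $n$.*

*Proof.* Extend the map to a uniformly random label-preserving bijection $\phi$. A *bad event* specifies images for the $r\ge1$ unmapped vertices of one edge of $C$ so that this edge becomes a missing set. It has probability at most $(3/n)^r$. Call two bad events neighbours if their domains or their ranges intersect.

The bad events of any one edge have total probability $O(\eta)$, and every vertex of $C$ lies in $t$ edges. Next fix an unused $v\in V$ and consider the bad events whose range contains $v$. The edges with no mapped vertex contribute at most $Nk!\,\eta n^{k-1}(3/n)^k=O(\eta)$. Each of the $o(n)$ partly mapped edges contributes at most $3k/n$. So any bad event and its neighbours have total probability $o(1)$.

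The lopsided local lemma [2] says that all bad events can be avoided if these totals are at most $1/4$ and
$$\Pr(\mathcal E\mid\mathcal D)\le\Pr(\mathcal E)$$
whenever $\mathcal E$ is a bad event and $\mathcal D$ is the event that none of some family of its non-neighbours occurs.

We verify this as in [11]. Let $\mathcal E$ be the event $\phi(x)=z$, for tuples $x$ and $z$. For any possible image $w$ of $x$, choose a class-preserving permutation $\sigma$ of $V$ that takes $z$ to $w$ and fixes every vertex outside $z\cup w$. Suppose that $\phi\in\mathcal E$ and that $\sigma\phi$ satisfies a non-neighbour of $\mathcal E$. The range of this non-neighbour avoids $z$. It also avoids $w=\sigma\phi(x)$, because its domain avoids $x$. So its range is fixed by $\sigma$, and $\phi$ satisfies it too.

Hence $\Pr(\mathcal E\cap\mathcal D)\le\Pr(\{\phi(x)=w\}\cap\mathcal D)$. Summing over $w$ gives the required inequality. ∎

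A *window* is a set of $t$ consecutive indices. A *core* consists of a sequence $c_1,\dots,c_m\in\{0,\dots,s\}$ of bounded length, together with some disjoint paths of $H$. Each path is assigned to an interval of at least $t$ indices, and its block weights are the corresponding $c_i$. We require the following.

* **(C1)** No window meets two of these intervals. The first and last windows meet none.
* **(C2)** The entries in any window not contained in one of these intervals have admissible sum.
* **(C3)** For each path and each $i<t$, the union of its first $i$ blocks is good, as is the union of its last $i$ blocks.
* **(C4)** We have $m\equiv N\pmod t$. The first and last windows reduce modulo 2 to the same vector, called the *word* of the core. If $s=2$, the word is not $(1,\dots,1)$.

The *weight* of the core is $\sum c_i$.

**Lemma 8.** *Suppose that two cores have the same length and word, and have weights of opposite parity. Suppose that every vertex used by just one of them is good. Then $H$ is Hamiltonian for large $n$.*

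*Proof.* Let $u$ be the word. A *row* is a vector in $\{0,\dots,s\}^t$ that is congruent to $u$ and has admissible sum. Among all vectors in $\{0,\dots,s\}^t$ congruent to $u$, the least sum is below $k/2$ and the greatest is above $k/2$. For $s\ge3$ this follows from $t<k/2$, and for $s=2$ it follows from (C4). So there are rows with sums $j^-$ and $j^+$. Fix a row $c^*$ with sum $j^-$.

Join two rows if they differ in just one coordinate, by 2. This graph is connected, because we can always move one row closer to another. If their sums differ, take a step towards the target that also brings the sums closer. If their sums agree, both an increasing and a decreasing step towards the target are available. At least one of them has admissible sum, since there are at least two admissible integers.

**Exceptional vertices.** Let $\eta\to0$ slowly enough that the boundedly many good sets in the hypotheses are $\eta$-good, and that almost all sets of each size less than $k$ are $\eta$-good. Let $X$ be the set of vertices that are not $\eta$-good and lie in neither core. Then $|X|=o(n)$.

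For each $v\in X$ we find a path $X_1,\dots,X_{2t-1}$ that satisfies (C3), has $v\in X_t$, and in which $X_i$ and $X_{t+i}$ have weight $c_i^*$ for $i<t$. Choose any $X_1,\dots,X_{t-1}$ with these weights. As $s\ge2$, the codegree condition gives $\Omega(n^{s-1})$ blocks $X_t\ni v$ that complete an edge. Now clone $X_1,\dots,X_{t-1}$. Almost all resulting choices satisfy (C3) and, apart from $v$, avoid any given $o(n)$ vertices. The bounds are uniform in $v$. So we can choose these paths greedily, disjoint from each other and from both cores.

Let $\Delta=o(n)$ be the sum of $|X_t\cap A|-c^*_t$ over these paths.

**Choosing the block weights.** Put $L=(N-m)/t$. Choose the core whose weight $w$ satisfies
$$|A|-\Delta-w\equiv\pi L.$$
Take a walk of bounded length in the graph of rows, from the last window of this core to its first window, passing through $c^*$ and through a row of sum $j^+$. Repeat $c^*$ so that it occurs at least $5|X|$ times consecutively.

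We bring the number of rows up to $L$ by further repetitions. Each of these $L-o(n)$ further rows can have any right sum between $j^-$ and $j^+$. So the total of all $L$ rows can be any integer congruent to $\pi L$ between $Lj^-+o(n)$ and $Lj^+-o(n)$. In particular, it can be
$$|A|-\Delta-w=Lk/2+o(n).$$

Append these rows to the core, and read the result cyclically. Consecutive rows differ in at most one coordinate, so every new window has the sum of some row. Place the paths covering $X$ in the stretch of copies of $c^*$, one starting at the second row of each group of five. For each path, replace its central entry $c^*_t$ by the actual weight of its central block. This affects only windows contained in that path.

The total weight is now $|A|$. Label an abstract cycle according to these block weights, map the paths to their assigned places, and apply Lemma 7. ∎

## 7. Two ways to break the parity obstruction

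A *bridge* is a wrong edge with two marked vertices in the same class, such that every subset of size at most $k-2$ that omits a marked vertex is good.

**Lemma 9.** *Let $J$ be admissible. If there are $k^2$ disjoint bridges of weight $J-1$ with marked vertices in $B$, then $H$ is Hamiltonian for large $n$.*

*Proof.* The hypothesis implies $1\le J\le k-1$. We construct binary strings, where 1 stands for $A$. Start with $\xi=1^J0^{k-J}$ and continue by the rule $x_{p+k}=x_p$. Where $x_px_{p+1}=10$, we may instead write $x_{p+k}x_{p+k+1}=01$. Call this a *delay*. We keep delays at distance at least $5k$ from each other and from the ends of the string.

Every interval of $k$ positions then has $J$ ones, except for the interval $[p+1,p+k]$ of each delay. Such a *deficient* interval has $J-1$ ones, and it begins and ends with 0.

View the current period as $J$ tokens on $\mathbb Z_k$. A delay moves a token one step forward to an empty place. Using $J$ delays, we can move a run of $J$ consecutive tokens forward by one place. Using $k-J$ delays, we can move its front token round to its back, which shifts the run backward by one place. Doing both takes $k$ delays and restores the period.

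Let $r\in[0,k-1]$ satisfy $r\equiv n\pmod k$. We can shift the run forward by $r$ using either $D=rJ$ or $D=rJ+k$ delays. Both numbers are at most $k^2$. This gives two strings of a common bounded length $\Lambda\equiv n\pmod k$, each beginning and ending with $\xi$.

Suppose that such a string has $w$ ones. Identify its first and last copies of $\xi$, and sum over all intervals of $k$ positions in the resulting cyclic string. This gives
$$k(w-J)=J(\Lambda-k)-D.$$
So the numbers of ones in the two strings differ by exactly one.

Cut each string into blocks of length $s$ and record their weights. Whenever a deficient interval is a union of blocks, fill it with a new bridge, respecting labels and placing the marked vertices first and last. Regard this bridge as a path with $t$ blocks.

Each proper initial or terminal union of its blocks has at most $k-2$ vertices and omits a marked vertex. So (C3) holds, and all vertices used are good. All other windows have sum $J$. If $s=2$, then $\xi$ has at most one odd block, so (C4) holds. We have two cores to which Lemma 8 applies. ∎

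**Corollary 10.** *If $[\alpha,\beta]\ne[0,k]$, then $H$ is Hamiltonian for large $n$.*

*Proof.* By symmetry, assume $\alpha>0$. By (7), there are $\Omega(n^k)$ wrong edges of weight $\alpha-1\le k-2$. In almost all of them, all proper subsets are good. Choose $k^2$ disjoint such edges, mark two vertices of $B$ in each, and apply Lemma 9. ∎

Assume from now on that $[\alpha,\beta]=[0,k]$. Then $H$ differs from $P=P(A,B,\pi)$ in $o(n^k)$ edges, and every right weight is admissible.

For a vertex $v$ and $0\le h\le k-2$, let $m_h(v)$ count the triples $(S,a,b)$ in which $S$ is a $(k-2)$-set of weight $h$, $a\in A$, $b\in B$, and
$$S\cup\{v,a\}\ \text{ and }\ S\cup\{v,b\}\ \text{ are both edges.}\tag{8}$$
Call $h$ *useful* unless $h=0$ and $0$ is wrong, or $h=k-2$ and $k$ is wrong.

**Lemma 11.** *$H$ is Hamiltonian for large $n$ if either of the following holds.*

* *(i) We have $m_h(v)=\Omega(n^k)$ for some vertex $v$ and some useful $h$.*
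* *(ii) Two good vertices $x\in A$ and $y\in B$ lie together in $\Omega(n^{k-2})$ wrong edges.*

*Proof.* We first find a vertex $v$, good vertices $a\in A$ and $b\in B$, a useful $h$, and a family $\mathcal S$ of $\Omega(n^{k-2})$ sets $S$ of weight $h$ satisfying (8). In (i), this follows by averaging.

In (ii), put $v=x$ and $b=y$. For some $h\equiv\pi$, there are $\Omega(n^{k-2})$ sets $S$ of weight $h$ for which $S\cup\{v,b\}$ is an edge. This $h$ is useful. For $a\in A$ the set $S\cup\{v,a\}$ is right. As $v$ is good, it is an edge for almost all $(S,a)$. Averaging gives a suitable $a$.

Exchanging the classes and the names $a,b$ if necessary, assume $h\le k/2-1$. This preserves usefulness, and in (ii) it preserves $h\equiv\pi$. Since $(s-2)(t-2)\ge0$, we have
$$h\le(t-1)(s-1).\tag{9}$$
A block can have any even weight from $0$ to $2\lfloor s/2\rfloor\ge s-1$.

We construct two paths $X_1,\dots,X_{2t-1}$ with $v\in X_t$. Their block weights will have the same parities, except at $X_t$, where the parities differ. Define $u,u':\mathbb Z_t\to\mathbb Z_2$ by
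$$u_r\equiv|X_r\cap A|,\qquad u'_r\equiv|X_{t+r}\cap A|\qquad(1\le r<t),$$
with $u_0,u'_0$ chosen so that both vectors have sum $\pi$. We will ensure that
$$u'_{r+N}=u_r\ \text{ for all }r,\qquad\text{and}\qquad u\ne(1,\dots,1)\ \text{ if }s=2.\tag{10}$$

In each case below, we split the sets of a dense family into parts $S_1,\dots,S_t$ of prescribed sizes and weights. We then take a second clone $S'_r$ of $S_r$ for each $r<t$. Unless stated otherwise, $X_r=S_r$ and $X_{t+r}=S'_r$.

**Case 1: $t\mid N$, or both $\pi=0$ and $h$ is even.** Split the members of $\mathcal S$ with $|S_t|=s-2$ and all other parts of size $s$. Take $X_t=S_t\cup\{v,a\}$ in one path and $X_t=S_t\cup\{v,b\}$ in the other. Then $u=u'$.

If $\pi=0$ and $h$ is even, (9) lets us give all of $S_1,\dots,S_{t-1}$ even weight, so $u=0$. If $t\mid N$, only the second condition in (10) needs checking. Since $k-2\ge4$, when $s=2$ we can take $S_1$ to be two vertices of the same class.

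**Case 2: $\pi=0$ and $h$ is odd.** Here (i) holds. So $v$ forms an edge with $\Omega(n^{k-1})$ sets of weight $h$, and with $\Omega(n^{k-1})$ sets of weight $h+1$. Use one of these families for each path.

Split its members so that $S_1,\dots,S_{t-1}$ have size $s$ and even weight, while $|S_t|=s-1$. This is possible because $h+1\le t(s-1)$. Put $X_t=S_t\cup\{v\}$. Then $u=u'=0$, and the central parities of the two paths differ.

**Case 3: $\pi=1$ and $t\nmid N$.** Usefulness gives $h\ge1$. Choose $i\in[1,t-1]$ with $i\equiv-N\pmod t$. For each $\epsilon\in\{0,1\}$, split the members of $\mathcal S$ so that:

* $S_i$ has size $s-1$ and weight $\epsilon$;
* $S_t$ has size $s-1$;
* every other part has size $s$ and even weight.

This is possible by (9), because the parts other than $S_i$ can have any total weight from $0$ to $(t-1)(s-1)$. Put $X_t=S_t\cup\{v\}$ and
$$(X_i,X_{t+i})=\begin{cases}(S_i\cup\{a\},\ S'_i\cup\{b\})&\text{if }\epsilon=0,\\ (S_i\cup\{b\},\ S'_i\cup\{a\})&\text{if }\epsilon=1.\end{cases}$$
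Any $t$ consecutive blocks contain $v$ and exactly one of $a,b$, so this is a path by (8). In both paths $X_i$ has odd weight and $X_{t+i}$ has even weight. Thus $u$ has its only 1 at $i$, and $u'$ has its only 1 at $0$, which gives (10). The weight of $S_t$ is congruent to $h-\epsilon$, so the central parities differ.

**Forming the cores.** In every case, each set in (C3) consists of freely chosen vertices and at most one of the good vertices $a,b$. So almost all choices satisfy (C3) and use only good vertices apart from $v$.

Extend the weight sequence of each path to the indices $-t+1,\dots,m'$, where $m'\ge3t$ is bounded and $m'\equiv N\pmod t$. Use entries 0 and 1, following $u$ on the left and $u'$ on the right. A window not contained in $[1,2t-1]$ avoids the index $t$, so its sum is right. Condition (C4) follows from (10). The two cores have the same word and have weights of opposite parity. Lemma 8 applies. ∎

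## 8. Proof of Theorem 2

Suppose that no member of our sequence is Hamiltonian. By Propositions 5 and 6 and Corollary 10, there are $A,B,\pi$ with $[\alpha,\beta]=[0,k]$. By Lemma 11(i),
$$\max_v m_h(v)=o(n^k)\quad\text{for every useful }h.\tag{11}$$

**Step 1: adjusting the partition.** Let $\lambda_j(v)$ be the proportion of $(k-1)$-sets of weight $j$ that form an edge with $v$. All estimates in this step are uniform in $v$.

Let $h$ be useful. By (11), for almost all $(k-2)$-sets $S$ of weight $h$, the set $S\cup\{v\}$ has only $o(n)$ neighbours in one of the classes. By the codegree condition, its neighbourhood is then approximately $A$ or approximately $B$. Hence
$$\lambda_h(v)+\lambda_{h+1}(v)=1+o(1).\tag{12}$$

As $k\ge6$, both 1 and 2 are useful. Take a random $(k-1)$-set of weight 2, and resample any one of its vertices within its class. By the preceding description of neighbourhoods, this changes whether the set forms an edge with $v$ with probability $o(1)$. Resampling all its vertices in turn gives
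$$\lambda_2(v)\big(1-\lambda_2(v)\big)=o(1).$$
By (12), the numbers $\lambda_j(v)$ therefore alternate between $o(1)$ and $1-o(1)$. The only possible exceptions are $j=0$ when $0$ is wrong, and $j=k-1$ when $k$ is wrong.

Reassign each vertex $v$ to the class for which this alternation agrees with the parity rule. Since $|H\triangle P|=o(n^k)$, only $o(n)$ vertices move. Keep the names $A,B,P$ for the new partition and its parity graph. The limits $d_j$ are unchanged, so Sections 6 and 7 apply to the new partition.

Let $W$ be the set of wrong edges that meet both classes. We claim that
$$\text{the maximum vertex degree of }W\text{ is }o(n^{k-1}).\tag{13}$$
Only $o(n^{k-1})$ sets through $v$ contain another vertex that moved. Apart from these, only the two exceptional values of $j$ need checking. If $0$ is wrong, a wrong edge consisting of $v$ and $k-1$ vertices of $B$ lies entirely in $B$, so it is not in $W$. The other exception is symmetric. This proves (13).

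**Step 2: few extra edges imply few missing sets.** Call a set $T$ *light* if it lies in $o(n^{k-|T|})$ members of $W$. We claim that every light set with $|T|\le k-2$ is good.

Suppose instead that, along a subsequence, $T$ lies in $\Omega(n^{k-|T|})$ missing sets of one weight $j$. Each has at least two vertices outside $T$. We can choose a class $C$ represented among these vertices such that replacing one vertex of $C$ by a vertex of the other class leaves a set meeting both classes. Indeed, $C=A$ fails only if $j=1$, in which case $C=B$ works, and symmetrically.

Consider the $(k-1)$-sets $S\supseteq T$ that reach weight $j$ when a vertex of $C$ is added. Since $|C|\le\delta(H)+o(n)$, the number of neighbours of $S$ outside $C$ is at least its number of non-neighbours in $C$, minus $o(n)$. Each neighbour outside $C$ gives a member of $W$. Summing over $S$ shows that $T$ lies in $\Omega(n^{k-|T|})$ members of $W$, a contradiction.

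Apply the claim, using (13), to a vertex lying in the most missing sets. We find that all vertices are $\eta$-good for a common $\eta=o(1)$. This proves item 2 of Theorem 2. If $P$ were Hamiltonian, Lemma 7 with no vertices mapped would make $H$ Hamiltonian. This proves item 1.

**Step 3: there are few extra edges.** Suppose that $|W|=\Omega(n^{k-1})$ along a subsequence. By (13), we can greedily choose $2k^3$ disjoint edges $e_i\in W$. Label their vertices. Pass to a subsequence on which each subset $T$ of each $e_i$ either is light or lies in $\Omega(n^{k-|T|})$ members of $W$.

The set $e_i$ itself is not light. Let $T_i\subseteq e_i$ be a minimal subset that is not light. By (13), $|T_i|\ge2$. By Lemma 11(ii), $T_i$ is not a pair with one vertex in each class. So $T_i$ has two vertices in the same class, which we mark.

Every proper subset $T'$ of $T_i$ is light. By Markov's inequality, for almost all $(k-|T_i|)$-sets $U$, all the sets
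$$T'\cup U'\qquad(T'\subsetneq T_i,\ U'\subseteq U)$$
are light. A positive proportion of the sets $U$ satisfy $T_i\cup U\in W$. We can therefore extend the sets $T_i$ to disjoint members of $W$ in which every subset omitting a marked vertex is light. By Step 2, these edges are bridges.

At least $k^2$ of these bridges have the same weight and have their marked vertices in the same class. By symmetry, assume that this class is $B$. Their weight is wrong and at most $k-2$, so it equals $J-1$ for an admissible $J$. Lemma 9 makes $H$ Hamiltonian, a contradiction.

Hence $|W|=o(n^{k-1})$, which is item 3. This completes the proofs of Theorems 2 and 1. ∎
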